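\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title[Solitons crossing a weak layer]{Transmission and Refraction of KdV--Burgers Solitons by a Weak Layer: All Amplitudes, All Widths, All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study waves crossing a viscous layer in the equation $u_t=\gamma(x)u_{xx}+2uu_x+u_{xxx}$. The only assumption on the size of the layer is that $\alpha=\int|\gamma|$ is below an absolute constant. We prove that waves of finite energy, however large, stay bounded for all time and leave the layer, and that their soliton parameters converge.

Every soliton is transmitted. If it comes from afar, its refraction coefficient is $1+\frac4{15}\int\gamma+O(\alpha^{7/5})$, uniformly in its amplitude and in the shape and width of the layer. Under a mild decay condition on $\gamma$ the transmitted wave converges to an exact soliton. The main tool is a global, scale-invariant smoothing estimate for large solutions of the forced KdV equation.
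\end{abstract}

\maketitle

\section{Introduction}

The passage of a KdV soliton through a viscous layer was modelled numerically by Samokhin \cite{S1}. He found that a lower and slower soliton leaves the layer while small oscillations are reflected. His later papers \cite{S2,S3} report secondary solitons, amplification by negative viscosity, and rough estimates from conservation laws. They do not prove that the soliton survives or that the solution stays bounded.

Formal perturbation theory for damped solitons goes back to \cite{OS,KM}. The closest rigorous results known to us concern other perturbations of KdV: slowly varying potentials on finite time intervals \cite{DS,H}, slowly varying nonlinearity \cite{M}, and small multiplicative forcing that decays in time \cite{WH}. All of them treat solutions near a soliton, with a perturbation that is small or slow on the scale of that soliton.

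Our aim is to prove the transmission observed in \cite{S1} for all time and to compute the refraction coefficient. We assume that the total viscosity is small, but impose no relation between the scales of the wave and of the layer.

The equation is
\begin{equation}\label{eq}
u_t=\gamma(x)u_{xx}+2uu_x+u_{xxx},\qquad \alpha:=\int_{\mathbb R}|\gamma|\,dx<\infty .
\end{equation}
The sign of $2uu_x$ is that of \cite{S2} and matches the solitons used in \cite{S1}; the other sign is obtained by $u\to-u$. The real function $\gamma$ may be, for instance,
\begin{enumerate}
\item a $\Pi$-type obstacle, equal to $h$ for $|x|<\beta$ and to $0$ elsewhere;
\item a soliton-like obstacle $h\sech^2(\beta x)$;
\item a pumping layer, that is, one of these with $h<0$.
\end{enumerate}
The scaling $u\to\ell^2u(\ell x,\ell^3t)$, $\gamma\to\ell\gamma(\ell x)$ preserves both \eqref{eq} and $\alpha$. Even for $\gamma\ge0$ the equation is not plainly dissipative, since
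\[
\frac d{dt}\int u^2=\int\gamma''u^2-2\int\gamma u_x^2 .
\]
One must therefore rule out that the layer feeds the wave left behind and later emits new large solitons.

For Schwartz $\gamma$ and $u_0=u(\cdot,0)$, ``solution'' means the unique Schwartz solution. For $\gamma\in L^1$ and $u_0\in H^1$ it means any weak solution obtained as a limit of these, as in Section \ref{rough}. The letters $c,C$ and the symbol $O$ refer to absolute constants unless a dependence is shown.

Put $N(u)=\int(u_x^2+|u|^3)\,dx$, so that $\|u\|_\infty\le CN(u)^{2/5}$. Let $-\kappa_1^2<-\kappa_2^2<\dots$ be the negative eigenvalues of $H_u=-\partial_x^2-u/3$, with real normalized eigenfunctions $\psi_j$ and $\psi_1>0$. We set $\kappa_j=0$ if there are fewer than $j$ eigenvalues.

\begin{theorem}\label{T1}
There is an absolute constant $\alpha_0>0$ such that for $\alpha\le\alpha_0$ and every $u_0\in H^1$ the solution exists for all $t\ge0$, and
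\begin{gather}
\sup_{t\ge0}N(u(t))+\operatorname*{ess\,sup}_{x}\int_0^\infty(u_{xx}^2+u^4)\,dt\le CN(u_0),\label{bound}\\
\sum_j\Var_{[0,\infty)}\kappa_j^5\le C\alpha N(u_0).\label{var}
\end{gather}
In particular every $\kappa_j(t)$ has a limit. Moreover, $u(\cdot,t)\to0$ uniformly on bounded sets as $t\to\infty$.
\end{theorem}

The initial value problem of \cite{S1} is
\begin{equation}\label{data}
u(x,0)=S_a(x-x_0),\qquad S_a(x)=6a^2\sech^2(ax).
\end{equation}
For $\gamma=0$ this soliton moves to the left with speed $4a^2$. Write $\kappa=\kappa_1$ and $\kappa_\infty=\lim_{t\to\infty}\kappa(t)$, and let $\xi(t)$ be the maximum point of $\psi_1$. As in \cite{S1}, the refraction coefficient is the ratio of amplitudes $k=a^2/\kappa_\infty^2$.

\begin{theorem}\label{T2}
Let $0<\alpha\le\alpha_0$. For all $a>0$ and $x_0\in\mathbb R$ the solution of \eqref{eq}, \eqref{data} has the following properties.
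\begin{enumerate}
\item[(i)] For all $t\ge0$ we have $|\kappa(t)-a|\le C\alpha a$ and
\begin{align*}
\|u(\cdot,t)-S_{\kappa(t)}(\cdot-\xi(t))\|_\infty&\le C\alpha^{2/5}a^2,\\
|\xi(t)-x_0+4a^2t|&\le C\alpha^{2/5}(a^{-1}+a^2t).
\end{align*}
\item[(ii)] With $\Xi(z)=\frac12-\frac{15}8\tanh z+\frac52\tanh^3z-\frac98\tanh^5z$,
\[
k=1+\frac4{15}\int\gamma(x)\,\Xi\big(a(x-x_0)\big)\,dx+O(\alpha^{7/5}).
\]
The integral tends to $\int\gamma$ as $x_0\to+\infty$.
\item[(iii)] If also $\int|x|^{1/2}|\gamma|\,dx<\infty$, then
\[
\lim_{t\to\infty}\ \sup_{x\le-C\alpha^{2/5}a^2t}\big|u(x,t)-S_{\kappa_\infty}(x-\xi(t))\big|=0 .
\]
\end{enumerate}
\end{theorem}

The number $\frac4{15}$ agrees with the formal theory of \cite{OS,KM}. What is new in (ii) is the proof, the uniform error, and the validity at $t=\infty$.

Several of our tools are classical. Weighted conservation laws go back to Kato \cite{K}; see \cite{T,MP} for their use with large solutions. Removing the soliton by a Miura-type map is the idea of \cite{MV,BK}, and the moving weight in Section \ref{soliton} is that of Martel and Merle \cite{MM}. The key new estimate is Proposition \ref{P}.

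\section{Energy flux and discrete spectrum}

In Sections 2--5 all data are in the Schwartz class. We consider the forced equation
\begin{equation}\label{forced}
u_t=u_{xxx}+2uu_x+f
\end{equation}
and the quantities
\[
e=\tfrac12u_x^2-\tfrac13u^3,\quad E=\int e,\quad \Lambda=\sum_j\kappa_j^5,\quad\rho(x)=\sum_j\kappa_j^3\psi_j(x)^2 .
\]
For a weight $\phi(x,t)$, integration by parts gives
\begin{align}
\frac d{dt}\int\phi u^2&=\int\phi_x\big(3u_x^2-\tfrac43u^3\big)+\int(\phi_t-\phi_{xxx})u^2+2\int\phi uf,\label{mass}\\
\frac d{dt}\int\phi e&=\frac12\int\phi_x\big(3u_{xx}^2-8uu_x^2+u^4\big)+\int(\phi_t-\phi_{xxx})e\label{energy}\\
&\qquad-\int f\big(\phi(u_{xx}+u^2)+\phi_xu_x\big).\notag
\end{align}
The eigenvalues are simple, and the KdV flow preserves them. Hence $\frac d{dt}\kappa_j^2=\frac13\int f\psi_j^2$ whenever $\kappa_j>0$. By the min-max principle each $\kappa_j^2$ is locally Lipschitz in $t$. So, for almost all $t$,
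\begin{equation}\label{eig}
\sum_j\Big|\frac d{dt}\kappa_j^5\Big|\le\frac56\int|f|\rho .
\end{equation}

The first lemma says that the flux in \eqref{energy} is positive up to a derivative, whatever the size of $u$. Put $W=u_{xx}^2+|u_x|^{8/3}+u^4$.

\begin{lemma}\label{L1}
There is a locally Lipschitz function $P(u,p)$ such that, for every smooth $u(x)$, we have $|P(u,u_x)|\le CW^{7/8}$ and
\[
3u_{xx}^2-8uu_x^2+u^4+\partial_xP(u,u_x)\ge cW\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
With $r=|p|^{2/3}$, set
\[
P=\begin{cases}\frac{10}3u^2p-\frac23\,p^3/u,&u>r,\\[2pt]
p\,\big(\frac83u^2+2ur-2r^2\big),&u\le r.\end{cases}
\]
The two expressions agree for $u=r$, and their gradients are locally bounded in the respective regions. Also $|P|\le C(u^4+r^4)^{7/8}$ and $|P_p|\le C(u^2+r^2)$.

For $p=u_x$, the left side of the claimed inequality equals a.e.
\[
3\big(u_{xx}+\tfrac16P_p\big)^2+R,\qquad R=u^4-8up^2+pP_u-\tfrac1{12}P_p^2 .
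\]
A direct computation gives
\[
27R=\begin{cases}u^4+(u^2-3p^2/u)^2,&u>r,\\
11u^4-40u^3r+31u^2r^2-2ur^3+5r^4,&u\le r.\end{cases}
\]
For $u\le0$ every term in the second line is nonnegative. For $0\le u\le r$ we have $11u^2-40ur+31r^2\ge2r^2$ and $5r^4-2ur^3\ge3r^4$. Thus $R\ge(u^4+r^4)/54$ in all cases. The bound on $P_p$ then recovers $u_{xx}^2$ from the square.
\end{proof}

The energy $E$ has no sign, and we cannot correct it with $\int u^2$, which has a different scaling. We correct it with $\Lambda$. We use the Lieb--Thirring inequality \cite{LT} and the inequality obtained by dropping the nonnegative continuous-spectrum term from the third trace formula of Zakharov and Faddeev \cite{ZF}. In our normalization they read
\begin{equation}\label{trace}
\Lambda(u)\le C\int u_+^3,\qquad E(u)+\tfrac{288}5\Lambda(u)\ge0 .
\end{equation}
Equality holds in the second one for $u=S_a$.

\begin{lemma}\label{L2}
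There is an absolute constant $K$ such that
\[
cN(u)\le E(u)+K\Lambda(u)\le CN(u).
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{trace}. For the lower bound we first show that
\begin{equation}\label{rev}
\int u_+^3\le C\big(\Lambda(u)+\|u_x\|_2^2\big).
\end{equation}
Given $h\in2^{\mathbb Z}$, cut the line into intervals of length $l=2\pi\sqrt{3/h}$. If $u\ge h/2$ on one of them, the first Dirichlet eigenvalue of $H_u$ there is at most $-h/12$. So there are at most $\#\{j:\kappa_j^2\ge h/12\}$ such intervals. On any other interval that meets $\{u\ge h\}$, the function $u$ passes between $h/2$ and $h$. This contributes at least $h^2/(4l)$ to $\int_{\{h/2<u<h\}}u_x^2$. Hence
\[
h^3\,|\{u\ge h\}|\le Ch^{5/2}\,\#\{j:\kappa_j^2\ge h/12\}+C\int_{\{h/2<u<h\}}u_x^2 .
\]
Summation over $h$ gives \eqref{rev}.

Let $0<\varepsilon\le\frac12$. Since $H_{(1+\varepsilon)u}=(1-\varepsilon)H_u+\varepsilon H_{2u}$, Weyl's inequality gives
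\[
\kappa_{2j}^2((1+\varepsilon)u)\le\kappa_{2j-1}^2((1+\varepsilon)u)\le\kappa_j^2(u)+\varepsilon\kappa_j^2(2u).
\]
By \eqref{trace} and \eqref{rev},
\[
\Lambda((1+\varepsilon)u)\le C\Lambda(u)+C\varepsilon^{5/2}\Lambda(2u)\le C\Lambda(u)+C\varepsilon^{5/2}\|u_x\|_2^2 .
\]
Now apply the second inequality in \eqref{trace} to $(1+\varepsilon)u$:
\[
E(u)=\frac{\varepsilon\|u_x\|_2^2}{2(1+\varepsilon)}+\frac{E((1+\varepsilon)u)}{(1+\varepsilon)^3}
\ge\Big(\frac\varepsilon3-C\varepsilon^{5/2}\Big)\|u_x\|_2^2-C\Lambda(u).
\]
Fixing $\varepsilon$ small and $K$ large, we get $E+K\Lambda\ge c\|u_x\|_2^2+\Lambda$. Finally, use \eqref{rev} in the identity $\int|u|^3=2\int u_+^3+3E-\frac32\|u_x\|_2^2$.
\end{proof}

Although $\rho$ depends nonlocally on $u$, it has a local bound. This is an estimate of Marchenko type \cite{Ma} for the spectral function.

\begin{lemma}\label{L3}
If $\int_{-1}^1u^2\le A$, then $\rho(0)\le C(A)$.
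\end{lemma}

\begin{proof}
For real $c_j$ put $g=\sum c_j\psi_j$ and $\Psi(s,x)=\sum c_j\cosh(\kappa_js)\psi_j(x)$. Then $\Psi_{ss}=\Psi_{xx}+u\Psi/3$, and d'Alembert's formula gives
\[
\Psi=\frac{g(x+s)+g(x-s)}2+J,\qquad J=\frac16\int_0^s\!\!\int_{|x'-x|\le s-s'}u\Psi\,dx'ds'.
\]
For $0\le s\le1$ the function $J^*(s)=\sup_{|x|\le1-s}|J(s,x)|$ satisfies
\[
J^*(s)\le C\sqrt A\int_0^s\big(\|g\|_2+J^*(s')\big)\,ds'.
\]
By Gronwall's lemma, $|\int_0^1\Psi(s,0)\,ds|\le C(A)\|g\|_2$. The $c_j$ are arbitrary and $\|g\|_2^2=\sum c_j^2$, so
\[
\sum_j(\sinh\kappa_j/\kappa_j)^2\psi_j(0)^2\le C(A).
\]
It remains to note that $\kappa^3\le C(\sinh\kappa/\kappa)^2$.
\end{proof}

\section{KdV wave under a localized force}

For a solution of \eqref{forced} on $[0,T]$ put $N_T=\sup_{t\le T}N(u(t))$ and
\[
X=\sup_x\int_0^T(u_{xx}^2+u^4+\rho^2)\,dt,\qquad
G=\int\Big(\int_0^Tf^2dt\Big)^{1/2}dx .
\]
These are finite; for $\rho$, Lemma \ref{L3} and scaling give $\rho\le C\|u\|_\infty^2$. The function $b(t)=\int|f|\,dx$ satisfies $\int_0^Tb^2\le G^2$ by Minkowski's inequality.

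\begin{proposition}\label{P}
$N_T+X\le C\big(N(u_0)+G^2\big)$.
\end{proposition}

No smallness is assumed, and $C$ does not depend on $T$. The idea is to use \eqref{energy} with a weight whose width follows the local scale of the wave.

\begin{proof}
We may assume $u\not\equiv0$. We estimate the integral in $X$ at $x=0$; other points are reached by translation. Let $\omega(x)=(1+x^2)^{-3}$ and
\[
m(t,\ell)=\ell^3\int\omega(x/\ell)u^2dx,\qquad D(t,\ell)=\ell^{-1}\int\omega(x/\ell)W\,dx .
\]
The quantities $m$, $\ell^8D$, $\ell^8b^2$ and $\ell^5N$ are scale invariant, so we may rescale any given $\ell$ to $1$. The derivatives of $\omega$ are $O(\omega)$. Hence H\"older's inequality, the one-dimensional Sobolev inequality and \eqref{mass} give, for $\ell=1$,
\begin{equation}\label{loc}
m+\sup_x\omega\,(u^2+u_x^2)\le C(1+D),\qquad|\partial_tm|\le C(1+D+b^2).
\end{equation}
For every $\ell$ we also have $m\le C(\ell^5N_T)^{2/3}$.

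\emph{Step 1. The scale.} Let $A\ge1$ be a constant to be fixed in Step 3. Define
\[
\lambda(t)=\min\{\ell^3+|t-s|:\ 0\le s\le T,\ \ell>0,\ m(s,\ell)\ge A\},\qquad L=\lambda^{1/3}.
\]
The admissible set is nonempty, and $\ell^{-5}\le CN_T$ on it. So the minimum is attained and $L^{-5}\le CN_T$. The function $\lambda$ is $1$-Lipschitz. Moreover $m(t,L(t))\le A$, since otherwise $s=t$ and a slightly smaller $\ell$ would be admissible. From now on $D(t)$ means $D(t,L(t))$.

\emph{Step 2. The flux.} Apply \eqref{energy} with $\phi=\int_{-\infty}^{x/L(t)}\omega$. At a given time rescale to $L=1$. Then $|\dot L|\le\frac13$, $\phi_x=\omega$ and $\phi_t=-\dot Lx\omega$. By Lemma \ref{L1}, the first two terms on the right of \eqref{energy} are at least
\[
cD-C\int\omega\big(W^{7/8}+(1+|x|)W^{3/4}\big)\ge\frac c2D-C .
\]
Here we used Young's inequality and $\int(1+|x|)^4\omega<\infty$. By \eqref{loc}, $|\int f\omega u_x|\le\frac c4D+C(1+b^2)$.

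Undo the scaling and integrate in time. The remaining forcing term is at most $CG\sqrt X$, and $|\int\phi e|\le CN_T$. Therefore
\begin{equation}\label{D}
\int_0^TD\,dt\le C_1\Big(N_T+G^2+G\sqrt X+\int_0^TL^{-8}dt\Big),
\end{equation}
where $C_1$ does not depend on $A$.

\emph{Step 3. Absorbing the last term.} Fix $t$, and let $(s,\ell)$ give the minimum in $\lambda(t)$. The Lipschitz property forces $\lambda(s)=\ell^3$. If $\ell^3>T$, then $L(t)^{-8}\le\ell^{-5}/T\le CN_T/T$.

Otherwise choose an interval $I\subset[0,T]$ of length $\ell^3/2$ containing $s$. On $I$ we have $|\lambda-\ell^3|\le\ell^3/2$, so $D(\tau,\ell)\le CD(\tau)$. After rescaling to $\ell=1$, \eqref{loc} gives
\[
A\le m(s,1)\le2\int_Im\,d\tau+\int_I|\partial_\tau m|\,d\tau\le C\int_I(1+D+b^2)\,d\tau .
\]
For $A$ above an absolute constant, this yields $\int_I(D+b^2)\ge cA\ell^{-5}$ in the original units. For $\tau\in I$ we also have $\lambda(\tau)+|t-\tau|\le2\lambda(t)$. So in both cases
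\[
L(t)^{-8}\le\frac{CN_T}T+\frac CA\int_0^T\frac{\lambda(\tau)^{5/3}}{(\lambda(\tau)+|t-\tau|)^{8/3}}\,(D+b^2)(\tau)\,d\tau .
\]
The kernel has integral $6/5$ over $t\in\mathbb R$. Thus
\[
\int_0^TL^{-8}dt\le CN_T+\frac CA\int_0^T(D+b^2)\,dt .
\]
Fix $A$ as a large absolute constant. Together with \eqref{D} we obtain
\begin{equation}\label{DL}
\int_0^T(D+L^{-8})\,dt\le C\big(N_T+G^2+G\sqrt X\big).
\end{equation}

\emph{Step 4. Values at $x=0$.} Rescale to $L(t)=1$. Then $m\le A$, so $\rho(0,t)\le C$ by Lemma \ref{L3}. Also
\[
u(0,t)^2\le C\int\omega\,(u^2+|uu_x|)\le C(1+D)^{1/2}.
\]
In the original units, $u(0,t)^4+\rho(0,t)^2\le C(D+L^{-8})$.

For $u_{xx}$ we use the linear smoothing estimate of Kenig, Ponce and Vega \cite{KPV}: if $z_t=z_{xxx}+g$ on $[s,s']$, then
\begin{equation}\label{kpv}
\sup_x\|z_{xx}(x,\cdot)\|_{L^2(s,s')}\le C\|z_x(\cdot,s)\|_2+C\int\|g(x,\cdot)\|_{L^2(s,s')}\,dx .
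\end{equation}
Partition $[0,T]$ by $t_0=0$ and $t_{i+1}=\min(T,t_i+\lambda(t_i)/2)$. Let $I_i=[t_{i-1},t_{i+1}]$ for $i\ge1$, and $I_0=[0,t_1]$. On $I_i$ the scale $L$ is comparable to $L(t_i)$, which we rescale to $1$.

Take $z=\chi u$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then
\[
g=\chi f+2\chi uu_x-3\chi'u_{xx}-3\chi''u_x-\chi'''u .
\]
Since $\int_{-1}^1u^2\le C$, \eqref{loc} gives $\|g-\chi f\|_{L^2_x}^2\le C(1+D)$. For $i\ge1$ choose $s\in[t_{i-1},t_i]$ with $\|z_x(s)\|_2^2\le C\int_{I_i}(1+D)$. Then \eqref{kpv}, in the original units, gives
\[
\int_{t_i}^{t_{i+1}}u_{xx}(0,t)^2dt\le C\int_{I_i}(D+L^{-8})\,dt+C\Big(\int\|f(x,\cdot)\|_{L^2(I_i)}dx\Big)^2 .
\]
For $i=0$ take $s=0$; this adds a term $C(N(u_0)+L(0)^{-5})\le CN_T$. The $I_i$ have bounded overlap, so by Minkowski's inequality the terms with $f$ sum to at most $CG^2$.

Now \eqref{DL} gives $X\le C(N_T+G^2+G\sqrt X)$, that is, $X\le C(N_T+G^2)$.

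\emph{Step 5. The bound on $N_T$.} By \eqref{energy} with $\phi=1$ and by \eqref{eig},
\begin{equation}\label{EL}
\Var_{[0,T]}E+\sum_j\Var_{[0,T]}\kappa_j^5\le CG\sqrt X .
\end{equation}
Lemma \ref{L2} then gives $N_T\le CN(u_0)+CG(N_T+G^2)^{1/2}$. This proves the proposition.
\end{proof}

\section{Arbitrary wave passing a smooth obstacle}\label{smooth}

Here we prove Theorem \ref{T1} for Schwartz $\gamma$ and $u_0$. Let $\Gamma=\int_{-\infty}^x\gamma$. The substitution $z=e^{\Gamma/3}u$ turns \eqref{eq} into
\[
z_t=z_{xxx}+(b_1+b_2z)z_x+(b_3+b_4z)z,
\]
where the $b_i(x)$ are bounded with all their derivatives. The usual energy method \cite{K} gives a unique local Schwartz solution, which continues as long as its $H^2$ norm is bounded.

For $f=\gamma u_{xx}$ we have $G\le\alpha\sqrt X$. If $\alpha_0$ is small, the term $G^2$ in Proposition \ref{P} is absorbed, and on the interval of existence
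\begin{equation}\label{G}
N_T+X\le CN(u_0),\qquad G\le C\alpha N(u_0)^{1/2}.
\end{equation}
Since $\frac d{dt}\int u^2\le2\|u\|_\infty b$, the $H^1$ norm is bounded on bounded time intervals.

For the $H^2$ norm use the next KdV density, $q=u_{xx}^2-\frac{10}3uu_x^2+\frac59u^4$, with the weight $\phi=e^{2\Gamma/3}$. Integration by parts and the inequality $\|u_x\|_4^2\le3\|u\|_\infty\|u_{xx}\|_2$ give
\[
\frac d{dt}\int\phi q\le\int(3\phi'-2\gamma\phi)u_{xxx}^2+C(\gamma,\|u\|_{H^1})\big(1+\|u_{xx}\|_2^2\big).
\]
The first integral on the right vanishes. By Gronwall's lemma the solution is global. Now \eqref{bound} and \eqref{var} follow from \eqref{G} and \eqref{EL}.

It remains to prove local decay. By \eqref{bound}, $u$ is bounded and uniformly H\"older continuous in $x$. For a test function $\chi$, the equation gives
\[
|\partial_t(\chi*u)|\le C(\chi,N(u_0))\,(1+b),\qquad b\in L^2(0,\infty).
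\]
Hence $u$ is uniformly continuous on $\mathbb R\times[0,\infty)$. Since $\int_0^\infty\int_{-R}^Ru^4<\infty$ for every $R$, it tends to zero uniformly on bounded sets. \qed

\section{Soliton passing a smooth obstacle}\label{soliton}

Here we prove Theorem \ref{T2} for Schwartz $\gamma$, decreasing $\alpha_0$ if necessary. By scaling and translation take $a=1$ and $x_0=0$. Write $S=S_1$, $\psi=\psi_1$ and $\delta=\alpha^{2/5}$. We shall use $S''+S^2=4S$ and $\int S'^2=\frac{192}5$.

Initially $\kappa=1$, the other $\kappa_j$ vanish, and $E=-\frac{288}5$. So \eqref{EL} and \eqref{G} give, for all $t$,
\begin{equation}\label{close}
|\kappa-1|+\sum_{j\ge2}\kappa_j^5+\big|E(u)+\tfrac{288}5\big|\le C\alpha,\qquad\int_0^\infty b^2dt\le C\alpha^2 .
\end{equation}

\subsection{The form of the wave}
Let $w=\psi_x/\psi$, which tends to $\mp\kappa$ as $x\to\pm\infty$. With $V=\kappa^2-w^2$ we have $u=3(V-w_x)$. Define the Darboux transform $v=3(V+w_x)$. By the commutation formula \cite{De}, $H_v$ has the same negative eigenvalues as $H_u$, except for $-\kappa^2$. A direct computation gives
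\[
E(v)-E(u)=-54\int V^2w_x\,dx=\tfrac{288}5\kappa^5 .
\]
Lemma \ref{L2} and \eqref{close} therefore yield
\[
N(v)\le C\alpha,\qquad\|v\|_\infty\le C\delta .
\]

We have $w_x=w^2-\kappa^2+v/3$, so $w_x<0$ at every zero of $w$. Thus $w$ has exactly one zero, which is $\xi$. Put $w_0=-\kappa\tanh\kappa(x-\xi)$ and $d=w-w_0$. Then
\[
d_x=(w+w_0)d+v/3,\qquad d(\xi)=0 .
\]
The functions $w$ and $w_0$ have the same sign. So for $\xi\le s\le x$,
\[
\exp\int_s^x(w+w_0)\le\exp\int_s^xw_0\le2e^{-\kappa(x-s)},
\]
and the situation to the left of $\xi$ is symmetric. Hence $|d|\le e^{-\kappa|\cdot|}*|v|\le C\delta$. Since $u-S_\kappa(\cdot-\xi)=-v-6(w+w_0)d$, we obtain
\begin{equation}\label{shape}
|u-S_\kappa(\cdot-\xi)|\le|v|+Ce^{-\kappa|\cdot|}*|v|\le C\delta .
\end{equation}
From $\psi(x)=\psi(\xi)\sech\kappa(x-\xi)\,\exp\int_\xi^xd$ and $\|\psi\|_2=1$ we also get
\begin{equation}\label{psi}
\Big|\psi(x)^2-\frac{S(x-\xi)}{12}\Big|\le C\delta e^{-|x-\xi|},\qquad
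\frac{\psi(s)^2}{\psi(x)^2}\le Ce^{-|s-x|}.
\end{equation}
The second bound holds when $x$ lies between $\xi$ and $s$.

By \eqref{shape} and the implicit function theorem, the equation $\int u\,S'(x-y)\,dx=0$ has a unique solution $y(t)$ near $\xi(t)$. It is of class $C^1$, with $y(0)=0$ and $|y-\xi|\le C\delta$. Differentiation gives
\[
\dot y\int uS''=-\int(uS''''+u^2S'')+\int fS',
\]
where $S$ is evaluated at $x-y$. As $u=S(\cdot-y)+O(\delta)$, it follows that
\begin{equation}\label{y}
\dot y=-4+O(\delta+b).
\end{equation}
By \eqref{close}, $|y(t)-y(s)+4(t-s)|\le C\delta(1+|t-s|)$. This completes the proof of (i). It also shows that
\begin{equation}\label{cross}
y(t)\le1-3t,\qquad\sup_x\int_0^\infty e^{-|x-y(t)|}\,dt\le C .
\end{equation}

\subsection{The refraction coefficient}
Put $\mu=\frac d{dt}\kappa^2=\frac13\int\gamma u_{xx}\psi^2$. By \eqref{psi}, \eqref{cross}, \eqref{bound} and the Cauchy--Schwarz inequality in $t$,
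\[
\kappa(T)^2=1+\frac1{36}\int\gamma(x)\int_0^Tu_{xx}(x,t)\,S(x-y(t))\,dt\,dx+O(\alpha\delta).
\]
The difference $\eta=u-S(\cdot-y)$ is $O(\delta)$, but we have no pointwise bound on $\eta_{xx}$. We use instead the equation
\[
\eta_t=(\eta_{xx}+2S\eta+\eta^2)_x+(\dot y+4)S'+f .
\]
Fix $x$, take $\chi$ as in Step 4, and set $\zeta(t)=\int_x^\infty\chi(x'-x)\eta(x',t)\,dx'$. Then $\zeta=O(\delta)$, and the equation gives
\[
\eta_{xx}(x,t)=-\dot\zeta+O(\delta+b).
\]
Multiply by $S(x-y(t))$ and integrate by parts in $t$. By \eqref{close}, \eqref{y} and \eqref{cross},
\[
\int_0^T\eta_{xx}(x,t)\,S(x-y(t))\,dt=O(\delta)
\]
uniformly in $x$ and $T$. The same three estimates give
\[
\int_0^T(SS'')(x-y(t))\,dt=\frac14\int_x^{x-y(T)}SS''\,dz+O(\delta).
\]
The substitution $\tau=\tanh z$ shows that $\int_z^\infty SS''=-\frac{192}5\,\Xi(z)$. Altogether,
\begin{equation}\label{refr}
\kappa(T)^2=1-\frac4{15}\int\gamma(x)\big[\Xi(x)-\Xi(x-\xi(T))\big]dx+O(\alpha^{7/5}).
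\end{equation}
As $T\to\infty$ we have $\xi(T)\to-\infty$. Since $\Xi(+\infty)=0$ and $\Xi(-\infty)=1$, this proves (ii).

\subsection{Convergence to a soliton}
Set $\Theta=w_t-w_{xxx}-6Vw_x$. Differentiating $u=3(V-w_x)$ and $v=3(V+w_x)$ in $t$, we find that $v_t=v_{xxx}+2vv_x+g$, where
\[
f=3(\mu-2w\Theta-\Theta_x),\qquad g=3(\mu-2w\Theta+\Theta_x).
\]
The first relation says that $(\psi^2\Theta)_x=\psi^2(\mu-f/3)$, and $\psi^2\Theta$ vanishes at $\pm\infty$. Integrate from $+\infty$ if $x\ge\xi$, and from $-\infty$ otherwise. Then \eqref{psi} gives
\[
|\Theta|\le C|\mu|+Ce^{-|\cdot|}*|f| .
\]
The two relations also give the identity
\[
vg=uf+18(V\Theta+\mu w)_x .
\]

Let $\phi_0(x)=(1+e^{\sqrt\delta x})^{-1}$. Choose $\sigma=C\delta$ with $\sigma\ge\delta+\frac43\sup_t\|v\|_\infty$. For $T\le s\le t$ use the weight $\phi(x,s)=\phi_0(x+\sigma t+\sigma s)$. It satisfies
\[
\phi_x<0,\qquad\phi_s=\sigma\phi_x,\qquad|\phi_{xxx}|\le\delta|\phi_x|,\qquad e^{-|\cdot|}*|\phi_x|\le C\phi .
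\]
Apply \eqref{mass} to $v$. The terms without $g$ have a nonpositive sum. In the term with $g$ use the identity above and integrate by parts. This gives
\[
\frac d{ds}\int\phi v^2\le2\int\phi vg\le C|\mu|+C\int\phi|f| .
\]
Integrate over $[T,t]$. By the Cauchy--Schwarz inequality in time, together with \eqref{bound}, \eqref{psi} and \eqref{cross},
\begin{multline}\label{mono}
\int\phi_0(x+2\sigma t)\,v(x,t)^2dx\le\int\phi_0(x+\sigma t+\sigma T)\,v(x,T)^2dx\\
+C\int|\gamma(x)|\Big(\int_t^\infty\phi_0(x+\sigma s)^2ds\Big)^{1/2}dx
+C\int|\gamma(x)|\min(1,e^{-x-3T})\,dx .
\end{multline}
The inner integral in the second term is at most $C(\alpha)(1+|x|)$ and tends to $0$ as $t\to\infty$. So the first two terms on the right vanish as $t\to\infty$, by dominated convergence. The last term vanishes as $T\to\infty$.

Hence $\int_{x\le-2\sigma t}v^2\to0$. Since $\|v_x\|_2$ is bounded, $v\to0$ uniformly in this region. Now \eqref{shape} gives (iii) in the region $x\le-3\sigma t$. \qed

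\section{$\Pi$-type and other rough obstacles}\label{rough}

Let $\gamma\in L^1$ and $u_0\in H^1$. Choose Schwartz functions $\gamma_n\to\gamma$ in $L^1$, with $\int|\gamma_n|=\alpha$, and $u_{0,n}\to u_0$ in $H^1$. For Theorem \ref{T2} keep $u_{0,n}=u_0$. For its part (iii), let $\gamma_n$ converge also with the weight $|x|^{1/2}$.

By Section \ref{smooth}, the solutions $u_n$ are equicontinuous and bounded in $L^\infty(0,T;H^1)$ for each $T$. Identity \eqref{mass}, with a smooth cutoff at scale $R$, gives
\[
\sup_{t\le T}\int_{|x|>2R}u_n^2\le\int_{|x|>R}u_{0,n}^2+C(T,u_0)\Big(\frac1R+\int_{|x|>R}|\gamma_n|\Big).
\]
So a subsequence converges in $C([0,T];L^2\cap L^\infty)$ for every $T$. By \eqref{bound}, its second derivatives converge weak-$*$ in $L^\infty_xL^2_t$. The limit $u$ is therefore a weak solution of \eqref{eq}.

Each $\kappa_j^2$ is Lipschitz with respect to $\|u\|_\infty$. Thus \eqref{bound} and \eqref{var} pass to the limit by lower semicontinuity. Uniform continuity passes to the limit too, and local decay follows as before.

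For the data \eqref{data}, the ground states converge in $H^2$ at each time. Hence $\xi_n\to\xi$, and $w_n\to w$ and $v_n\to v$ locally uniformly. The identity $v^2-u^2=(36\kappa^2w-12w^3)_x$ gives $\int v^2=\int u^2-48\kappa^3$, so $v_n\to v$ in $L^2$ as well. Therefore (i), the bound on $N(v)$, \eqref{shape}, \eqref{refr} and \eqref{mono} hold for the limit at all finite times. Parts (ii) and (iii) follow from them as in Section \ref{soliton}. This completes the proofs of both theorems. \qed

\section{Conclusion}

A layer with $\int|\gamma|\le\alpha_0$ cannot stop a soliton, however slow the soliton or however wide the layer. It also cannot hold a finite-energy wave near itself. The wave that the soliton leaves behind stays $O(\alpha^{2/5}a^2)$ for all time. For the obstacles listed in the introduction, it vanishes in the limit outside the region $x\ge-C\alpha^{2/5}a^2t$.

To first order, the refraction of a soliton coming from afar measures only the total viscosity:
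\[
k=1+\tfrac8{15}h\beta+O(\alpha^{7/5})\ \ \text{($\Pi$-type)},\qquad
k=1+\tfrac{8h}{15\beta}+O(\alpha^{7/5})\ \ \text{(soliton-like)}.
\]
For $h<0$ this proves, for weak layers, the amplification observed in \cite{S2}.

The results have limits. We have not computed $\alpha_0$, so we do not claim to cover the numerical examples of \cite{S1}, where $\int\gamma\ge2$. The dissipative half-line is outside the theorems. We bound the reflected wave from above but do not describe its oscillations, and we do not address uniqueness of weak solutions for rough $\gamma$.

\end{document}
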